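\documentclass[amsmath,amssymb,aps,twocolumn,reprint,prl]{revtex4-2}
\usepackage{physics}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\gp}{\gamma_\varphi}
\newcommand{\D}{\mathcal{D}}
\newcommand{\qedbox}{\hfill$\square$}
\begin{document}

\title{Frequency-tunable microwave quantum light source with no first-order error from transmon decoherence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Time-bin encoding protects a propagating microwave photon against loss, including the loss that accompanies frequency tuning. It does not protect the photon against decoherence of the transmon that emits it. Here we show theoretically that transmon relaxation and dephasing, white noise included, can also be turned into detectable failures. The transmon starts in a superposition of its ground and third excited states and emits into its second excited state. For single photons and time-bin qudits of any dimension, we prove a nonperturbative bound on the heralded infidelity. The bound is quadratic in the decoherence rates and independent of the photon frequency and the loss. With fast auxiliary dissipation and monitoring, it becomes arbitrarily small at fixed coherence times and finite yield. We also prove that a deterministic source using three transmon levels has a first-order error under arbitrary control, so four levels are the minimum.
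\end{abstract}

\maketitle

\section*{Introduction}

Itinerant microwave photons carry quantum information between superconducting modules~\cite{Cirac,Kurpiers18}. A source for such a network has to match the receiver in carrier frequency and temporal shape. It must also deliver the intended state in spite of loss and decoherence.

Frequency control has been achieved with tunable qubits~\cite{Peng,Zhou} and with off-resonant Raman drives~\cite{Miyamura,WangBlind,Pernas}. Li \emph{et al.}~\cite{Li} combined the `f0g1' Raman transition~\cite{Pechal} with a resonator tunable over 200~MHz. Their efficiency fell from 82.8\% to 38.6\% under tuning, yet their time-bin qubits kept a fidelity above 90\% in the single-photon subspace. A qutrit reached 69.2\%. They attributed the remaining errors mainly to relaxation and dephasing of the transmon. These errors have been removed only in part. Time-bin and frequency-bin encodings detect loss and much of the relaxation~\cite{Kurpiers19,Ilves,Yang}, but not dephasing~\cite{WangCluster}. Dynamical decoupling during emission was recently shown to suppress quasistatic noise~\cite{Batool}, but it does not remove white noise. The problem can be avoided by releasing the photon from a separate long-lived memory~\cite{Pfaff}. To our knowledge, every scheme that emits directly from a transmon has an infidelity linear in the Markovian dephasing rate.

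In this work, we remove the linear term. Theorem~1 bounds the infidelity of a four-level source at second order in all the decoherence rates. Theorem~2 shows that any waveform can be programmed. Theorem~3 shows that no deterministic three-level protocol achieves the same scaling. We borrow the use of code words with equal mean excitation number from binomial codes~\cite{Michael}. We also draw on erasure conversion~\cite{Wu,Kubica}, on error detection with higher transmon levels~\cite{Rosenblum,Tsunoda}, and on postselection of the final transmon state~\cite{Ilves}. Our contribution is an emission process that stays protected while the photon is leaving, together with its error bound and the converse. The results are analytical, and we report no experiment or simulation. They concern photonic states specified by the drive. We do not treat the transfer of an unknown transmon state.

\section*{The device}

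As in Ref.~\cite{Li}, a transmon is dispersively coupled to a resonator $a$ tuned by a superconducting quantum interference device (SQUID). The linewidth is $\kappa=\kappa_c+\kappa_i$, the sum of the out-coupling and internal loss rates. We label the levels $j=0,1,2,3$ as $g,e,f,h$, write $n=\sum_j j\dyad{j}$, and define
\begin{equation}
\ket{u}=\frac{\ket{g}+\sqrt2\ket{h}}{\sqrt3},\qquad
\ket{w}=\frac{\sqrt2\ket{g}-\ket{h}}{\sqrt3}.
\end{equation}
The operator $N=n-2$ acts as
\begin{equation}
\begin{gathered}
N\ket{f}=0,\qquad N\ket{u}=-\sqrt2\ket{w},\\
N\ket{w}=-\sqrt2\ket{u}-\ket{w}.
\end{gathered}\label{N}
\end{equation}

Two phase-locked tones drive $\ket{h0}\leftrightarrow\ket{f1}$ and $\ket{g0}\leftrightarrow\ket{f1}$ with amplitudes in the ratio $\sqrt2:1$. The first is a red sideband~\cite{Beaudoin}, which can be activated by modulating the SQUID. The second is a four-wave-mixing transition, which has been driven with a radio-frequency resonator~\cite{Gely}. We keep the resonant terms and assume that Stark shifts are compensated. In the rotating frame,
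\begin{equation}
H=\sum_j\Delta_j\dyad{j}a^\dagger a+\xi(t)n+\big[\Omega(t)\dyad{f}{u}a^\dagger+\mathrm{H.c.}\big].
\end{equation}
The detunings $\Delta_j$ of the resonator from the photon carrier are arbitrary and include the dispersive shifts. The real function $\xi(t)$ describes slow frequency noise. With $\D[L]\rho=L\rho L^\dagger-\{L^\dagger L,\rho\}/2$, the dissipator is
\begin{equation}
\begin{split}
\kappa\D[a]&+\sum_{j=1}^3\gamma_j\D\big[\dyad{j-1}{j}\big]+2\gp\D[n]\\
&+\Gamma\,\D\big[\ket{f}(\bra{w}-\theta\bra{u})\big].
\end{split}
\end{equation}
Replacing $n$ by $N$ leaves the dynamics unchanged.

The last term is an optional \emph{drain}, with a real trimming parameter $\theta$. It results from driving the same two transmon transitions into a second, strongly damped mode. We also allow an optional \emph{monitor}, which rejects the run at rate $\Gamma_e$ whenever the transmon is in $\ket{e}$. The basic source has $\Gamma=\Gamma_e=0$.

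The transmon is prepared in $\ket{u}$ and driven for a time $T$. The run is accepted if the transmon is then found in $\ket{f}$. Any photon still in the resonator is counted as part of the output. Internal loss, loss into a second output direction and line loss together act as a beam splitter of transmissivity $\eta>0$.

Let $\varrho$ be the unnormalized accepted field state before this beam splitter, and let $\sigma$ be the single-photon block after it. For a target mode $\psi$, the yield and fidelity are
\begin{equation}
Y=\ev{\sigma}{\psi},\qquad F=Y/\Tr\sigma .
\end{equation}
This is the loss-corrected fidelity of Refs.~\cite{Li,Ilves}, except that distortions inside a time bin also count as errors. One of $k$ photons survives alone with probability $k\eta(1-\eta)^{k-1}$, so
\begin{equation}
\Tr\sigma-Y=\eta\Tr(M\varrho),\quad M=\sum_{k\ge1}(1-\eta)^{k-1}N_\perp\Pi_k .\label{M}
\end{equation}
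Here $\Pi_k$ projects onto $k$ photons, and $N_\perp$ counts the photons in modes orthogonal to $\psi$.

\section*{Frequency-tunable single photon source}

No single transmon error can produce an accepted photon. By Eq.~\eqref{N}, a dephasing jump annihilates the branch that has already emitted and sends the other branch to $\ket{w}$, which the drive does not couple. A decay $h\to f$ leaves the field empty. A decay $f\to e$ fails the final check. The drain shortens the time during which a second jump can return $\ket{w}$ to $\ket{u}$.

To quantify this, we need the elements of the total damping matrix in the basis $\{u,w\}$,
\begin{equation}
\begin{aligned}
\lambda&=4\gp+\tfrac23\gamma_3+\Gamma\theta^2&&(uu),\\
\mu&=6\gp+\tfrac13\gamma_3+\Gamma&&(ww),\\
m&=\sqrt2\,(2\gp-\tfrac13\gamma_3)-\Gamma\theta&&(uw).
\end{aligned}
\end{equation}
For a bounded drive $\Omega$, consider the reference equations
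\begin{equation}
\begin{aligned}
\dot x_0&=-\tfrac{\lambda}{2}x_0-i\Omega^*c_0,\\
\dot c_0&=-\big(\tfrac{\kappa+\gamma_2}{2}+i\Delta_f\big)c_0-i\Omega x_0,
\end{aligned}\label{ref}
\end{equation}
with $x_0(0)=1$ and $c_0(0)=0$. Their output is the waveform $\sqrt\kappa\,e^{-\gamma_2(T-t)/2}c_0(t)$ together with the residual amplitude $c_0(T)$. We write it as $\sqrt P\,\psi$ with $\norm{\psi}=1$. Finally, set
\begin{equation}
\begin{gathered}
\tau=\min\{T/2,1/\mu\},\qquad B^2=\tfrac14m^2T+2\!\int_0^T\!\xi^2\dd t,\\
\nu=\gamma_1\gamma_2T\min\{T/2,1/\Gamma_e\},\qquad R=\nu+e^\nu-1 .
\end{gathered}
\end{equation}

\begin{theorem}
(i) Let
\begin{equation}
\varepsilon=(2\sqrt{\gp}+B)^2\big(\sqrt{6\gp T\tau}+2\tau B\big)^2 .\label{eps}
\end{equation}
If $\varepsilon<P$, then $Y\ge\eta(\sqrt P-\sqrt\varepsilon)^2$ and
\begin{equation}
1-F\le\frac{\varepsilon+R}{(\sqrt P-\sqrt\varepsilon)^2}.
\end{equation}
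For random $\xi$ independent of the other noise, replace $\varepsilon$ by its mean.

(ii) Suppose that $\xi=0$, that $\Gamma>6\gp$, and that $\theta$ is chosen to make $m=0$. Then $Y\ge\eta P$ and
\begin{equation}
1-F\le\frac1P\Big[24\gp^2\min\Big\{T\tau,\frac{1-P}{\lambda(\Gamma-6\gp)}\Big\}+R\Big].\label{drain}
\end{equation}
\end{theorem}

\emph{Proof.} We unravel relaxation, the drain and the monitor into jumps. We represent white dephasing by the random unitary $\exp(-i\sqrt{2\gp}\,N\dd W)$, where $W$ is a Wiener process. The field is kept coherent.

We first treat trajectories with jumps. Let $Q$ be the number of photons in the resonator and the field, plus the projector onto $\{g,h\}$. Initially $Q=1$, and $Q$ is conserved between jumps. A jump $h\to f$ or a drain jump lowers it by one. A jump $f\to e$ preserves it, and a jump $e\to g$ raises it by one. In an accepted run, the final $Q$ is the photon number.

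The level $e$ is entered only from $f$. Unless the run is rejected, it is left only toward $g$. An accepted run therefore contains some number $K$ of complete cycles $f\to e\to g$, and at most $K+1$ photons. If $K=0$ and any jump occurred, it contains no photon.

Cycles start at a rate of at most $\gamma_2$. A cycle started at time $t$ is completed with probability at most $\gamma_1\min\{T-t,1/\Gamma_e\}$. Integrating over the ordered starting times gives $\Pr(K\ge k)\le\nu^k/k!$. Since $M$ is bounded by the photon number, all trajectories with jumps contribute to $\Tr(M\varrho)$ at most
\begin{equation}
\Pr(K\ge1)+\sum_{k\ge1}\Pr(K\ge k)\le R .
\end{equation}

Now consider trajectories without jumps. Let $x,y,c$ be the amplitudes of $\ket{u0},\ket{w0},\ket{f1}$ with the outgoing field empty. Put $b=-m/2+i\sqrt2\,\xi$, so that $\int|b|^2\dd t=B^2$. The It\^o equations are
\begin{align}
\dd x&=\big(-\tfrac\lambda2x-i\Omega^*c+by\big)\dd t+2i\sqrt{\gp}\,y\dd W,\label{x}\\
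\dd y&=\big[(-\tfrac\mu2+i\xi)y+bx\big]\dd t+i\sqrt{2\gp}\,(\sqrt2x+y)\dd W,\label{y}
\end{align}
and $c$ obeys the second of Eqs.~\eqref{ref}. The noise is unitary and the remaining evolution is contractive, so $|x|^2+|y|^2\le1$ on every path.

Once the photon has left, the transmon is in $\ket{f}$. It is then unaffected by $\xi$ and $W$, and its amplitude decays at rate $\gamma_2/2$. Variation of constants gives the accepted single-photon vector $\Psi=\sqrt P\psi+\delta$, with
\begin{equation}
\delta=\int_0^TG(t)\,y(t)\big[b\dd t+2i\sqrt{\gp}\dd W\big].
\end{equation}
Here $G(t)$ is the output of Eqs.~\eqref{ref} started from $(1,0)$ at time $t$. It is deterministic, and $\norm{G(t)}\le1$. Write $n_w=\int_0^T\E|y|^2\dd t$. The Cauchy--Schwarz inequality and the It\^o isometry give
\begin{equation}
\big(\E\norm{\delta}^2\big)^{1/2}\le(B+2\sqrt{\gp})\sqrt{n_w}.\label{delta}
\end{equation}

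To bound $n_w$, we solve Eq.~\eqref{y} with the propagator of $-\mu/2+i\xi$, whose modulus is $e^{-\mu(t-s)/2}$. Because $|\sqrt2x+y|^2\le3$, the stochastic part of $y(t)$ has mean square at most $6\gp\min\{t,1/\mu\}$. The time integral of this is at most $6\gp T\tau$. By Young's convolution inequality, the part driven by $bx$ has $L^2$ norm at most $\min\{T,2/\mu\}B=2\tau B$. Hence
\begin{equation}
\sqrt{n_w}\le\sqrt{6\gp T\tau}+2\tau B ,
\end{equation}
and $\E\norm{\delta}^2\le\varepsilon$. Equation~\eqref{M} now gives $\Tr\sigma-Y\le\eta(\varepsilon+R)$. The triangle inequality gives $Y\ge\eta\,\E|\braket{\psi}{\Psi}|^2\ge\eta(\sqrt P-\sqrt\varepsilon)^2$. This proves (i). For random $\xi$, the last steps hold with $\E$ including the average over $\xi$.

In case (ii), $b=0$, so $\E\delta=0$. Therefore $Y\ge\eta P$ and $\E\norm{\Psi}^2\ge P$. The first entry of the minimum follows from Eq.~\eqref{eps} with $B=0$. For the second, write $n_u=\int_0^T\E|x|^2\dd t$. Applying It\^o's formula to $|y|^2$ and to $|x|^2+|c|^2$, and integrating, gives
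\begin{align}
\mu n_w&\le6\gp(n_u+n_w),\\
\lambda n_u&\le1-\E\norm{\Psi}^2+4\gp n_w .
\end{align}
Using $\mu-6\gp\ge\Gamma$ and $\lambda\ge4\gp$, we obtain $(\Gamma-6\gp)n_w\le6\gp(1-P)/\lambda$. Equation~\eqref{delta} reads $\E\norm{\delta}^2\le4\gp n_w$, which completes the proof. \qedbox

Let $\gamma$ denote the common scale of the rates $\gamma_j$ and $\gp$. For $\xi=0$, the basic source has
\begin{equation}
1-F=O(\gamma^2T^2).
\end{equation}
At fixed drive, $\psi$ differs from the noise-free waveform by $O(\gamma T)$, so the same scaling holds if the drive ignores the decoherence altogether. Static noise alone gives $\varepsilon=4\xi^4T^4$, whereas an unprotected source has an error of order $\xi^2T^2$. For $\Gamma,\Gamma_e\to\infty$, Eq.~\eqref{drain} tends to zero at any fixed $\gamma T$.

The waveform can be chosen freely. We adapt the inverse method of Refs.~\cite{Vasilev,Tissot}.

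\begin{theorem}
Let $\psi$ be normalized, continuous and piecewise $C^1$ on $[0,T]$, with $\psi(0)=\psi(T)=0$. Put $\Lambda(t)=e^{\lambda t+\gamma_2(T-t)}$ and
\begin{equation}
J(t)=\int_0^t\Lambda(s)\Big(|\psi|^2+\frac1\kappa\dv{|\psi|^2}{s}\Big)\dd s .
\end{equation}
For every $P<1/\max_tJ(t)$ and every $\Delta_f$, there is a bounded drive whose reference output is $\sqrt P\psi$.
\end{theorem}

\emph{Proof.} Define
\begin{align}
c_0&=\sqrt{P/\kappa}\;e^{\gamma_2(T-t)/2}\psi,\\
\zeta&=\dot c_0+\big(\tfrac{\kappa+\gamma_2}{2}+i\Delta_f\big)c_0 .
\end{align}
With $\Omega=i\zeta/x_0$, the second of Eqs.~\eqref{ref} holds. The first becomes $x_0^*\dot x_0=-\lambda|x_0|^2/2-\zeta^*c_0$. Its real and imaginary parts are solved by
\begin{equation}
|x_0|^2=e^{-\lambda t}(1-PJ),\qquad \dv{\arg x_0}{t}=-\frac{\Im(\zeta^*c_0)}{|x_0|^2}.
\end{equation}
Since $|x_0|$ is bounded away from zero, $\Omega$ is bounded. \qedbox

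Neither the attainable $P$ nor the bounds on $F$ contain $\eta$, the resonator frequency or the $\Delta_j$. Given $\kappa$ and the transmon rates, the same guarantee therefore holds throughout the tuning range. It also holds when the carrier is moved off the resonator, at the cost of a stronger drive, as in Refs.~\cite{Miyamura,Pernas}. The resonator has not been adiabatically eliminated, and the dispersive shifts need not be small.

\section*{Propagating photonic qubit}

Choosing $\psi=\alpha\psi_E+\beta\psi_L$ in Theorem~2 gives an arbitrary time-bin qubit with a second-order error. We now show that the fourth level is necessary for this.

Consider any protocol on a transmon with finitely many levels, subject to the noise operators
\begin{equation}
L\in\big\{\sqrt{2\gp}\,n,\ \sqrt{\gamma_j}\dyad{j-1}{j}\big\}.
\end{equation}
The protocol is held fixed as the noise is scaled. It may use arbitrary drives, auxiliary dissipation, measurements, feedback and a final acceptance test, but it does not act again on the field once emitted. We call it \emph{deterministic} if, without transmon noise, it always accepts and emits exactly one photon in $\psi$. Our source is deterministic whenever the noise-free drive brings $x_0(T)$ to zero.

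Let $p(t)=\int_0^t|\psi|^2\dd s$. Let $I$ be the set of times with $0<p<1$ at which, in the noise-free run, the transmon is the only quantum memory of the source. This set includes any gap between bins in which the resonator and auxiliary modes are empty. In the limit of a broad resonator, it covers the whole emission.

\begin{theorem}
If a deterministic protocol occupies only $g,e,f$ during $I$ in the absence of noise, then
\begin{equation}
1-F\ge\frac{(1-\eta)\gamma_{\min}}{7}\int_Ip^2(1-p)\dd t-O(\gamma^2T^2),\label{floor}
\end{equation}
where $\gamma_{\min}=\min\{\gamma_1,\gamma_2,2\gp\}$.
\end{theorem}

\emph{Proof.} Let $\rho_t$ be the noise-free state of the source and the emitted field at time $t$. Let $M_t\ge0$ be the operator $M$, restricted to accepted runs and evolved back to time $t$ without noise. The noise-free output has no error, so $M_t\rho_t=0$. The anticommutator in $\D[L]$ therefore drops out at first order, and
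\begin{equation}
1-F=\sum_L\int_0^T\Tr(M_tL\rho_tL^\dagger)\dd t+O(\gamma^2T^2).\label{first}
\end{equation}
Every integrand is nonnegative, so we may restrict the integral to $I$.

Fix $t\in I$, condition on any classical record, and decompose $\rho_t$ into pure states. Each of them must produce the ideal output. Split the photon at time $t$ as $\psi=\sqrt p\,\psi_<+\sqrt{1-p}\,\psi_>$, with normalized past and future parts. Dilate the future evolution to an isometry $V$ from the transmon to the future field and an environment. Since $V$ does not touch the past field, each pure state has the form
\begin{equation}
\ket{S}=\sqrt{1-p}\ket{u}\ket{0}+\sqrt p\ket{v}\ket{\psi_<},
\end{equation}
with $V\ket{u}=\ket{\psi_>}\ket{\chi}$ and $V\ket{v}=\ket{0}\ket{\chi}$. Here $\ket{\chi}$ is an accepted unit vector of the environment. In this section $u$ and $v$ denote these transmon states, which are orthonormal because $V$ is an isometry.

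Let $a_\perp$ annihilate the mode $\sqrt{1-p}\,\psi_<-\sqrt p\,\psi_>$, which is orthogonal to $\psi$. From $N_\perp\ge a_\perp^\dagger a_\perp$ we have
\begin{equation}
M\ge a_\perp^\dagger\big[\dyad{0}+(1-\eta)\dyad{\psi_<}\big]a_\perp .
\end{equation}
The field vector $\ket{X}=\bra{\chi}VL\ket{S}$ has at most one photon in the past. Writing $L_{uv}=\mel{u}{L}{v}$ and so on, we find
\begin{align}
\mel{0}{a_\perp}{X}&=\sqrt{p(1-p)}\,(L_{vv}-L_{uu}),\\
\mel{\psi_<}{a_\perp}{X}&=-p\,L_{uv}.
\end{align}
The integrand in Eq.~\eqref{first} is thus at least the average, over the pure states, of
\begin{equation}
p(1-p)\,|L_{uu}-L_{vv}|^2+(1-\eta)\,p^2|L_{uv}|^2 .\label{KL}
\end{equation}
The first term describes the environment learning whether the photon has left. The second describes a repeated emission followed by the loss of one photon.

It remains to show that $A+C\ge1/7$ for any orthonormal $u,v\in\mathbb{C}^3$, where
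\begin{align}
A&=|n_{uu}-n_{vv}|^2+|n_{uv}|^2,\\
C&=|u_0v_1|^2+|u_1v_2|^2 .
\end{align}
Let $z=(u\times v)^*$ be the unit vector orthogonal to $u$ and $v$, and put $Z_j=|z_j|^2$. The compression of $n-1=\mathrm{diag}(-1,0,1)$ to the span of $u$ and $v$ has trace $Z_0-Z_2$ and determinant $-Z_1$. Its eigenvalue gap $D$ therefore satisfies
\begin{equation}
D^2=(Z_0-Z_2)^2+4Z_1=|n_{uu}-n_{vv}|^2+4|n_{uv}|^2\le4A .
\end{equation}
It follows that $|z_1|\le\sqrt A$ and
\begin{equation}
4Z_0Z_2=(1+Z_1)^2-D^2\ge1-4A .
\end{equation}
From $z_2^*=u_0v_1-u_1v_0$ and $\braket{z}{v}=0$ we obtain
\begin{equation}
z_0^*z_2^*=z_0^*u_0v_1+z_2^*u_1v_2+z_1^*u_1v_1 .
\end{equation}
Since $|u_1|^2+|v_1|^2\le1$, this gives $2|z_0z_2|\le2\sqrt C+\sqrt A$. Hence
\begin{equation}
1\le4A+(2\sqrt C+\sqrt A)^2\le7A+6C .
\end{equation}
Both weights in Eq.~\eqref{KL} are at least $(1-\eta)p^2(1-p)$, and Eq.~\eqref{floor} follows. \qedbox

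Equation~\eqref{KL} holds for any number of levels. For $\eta<1$ it vanishes only if $L_{uu}=L_{vv}$ and $L_{uv}=0$ for every $L$. These are the Knill--Laflamme detection conditions~\cite{KL} without the requirement $L_{vu}=0$, whose violation merely loses the photon.

With four levels and all rates nonzero, the conditions can be solved completely. Relaxation requires $u_{j-1}v_j=0$ and $u_{j-1}^*u_j=v_{j-1}^*v_j$, which forces both sides of the second equation to vanish. So neither state occupies two neighboring levels, and each occupies at most two levels. Dephasing requires the compression of $n$ to be a multiple of the identity, so together they occupy at least three levels.

Two pairs of levels sharing one level cannot support orthogonal states. The disjoint pairs $\{g,f\}$ and $\{e,h\}$ violate $u_{j-1}v_j=0$ in either order. One state is therefore a single level, and the other is a pair lying on both sides of it. Imposing $u_{j-1}v_j=0$ and equal means leaves, up to phases, only
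\begin{equation}
(u,v)=\Big(\frac{g+\sqrt2h}{\sqrt3},\,f\Big)\quad\text{or}\quad\Big(e,\,\frac{\sqrt2g+h}{\sqrt3}\Big).
\end{equation}
We use the first solution because the transmon is then in a single level whenever the resonator is occupied. This is why the dispersive shifts drop out of Theorem~1.

\section*{Propagating photonic qudit}

The same four levels and two tones generate a qudit of any dimension $d$. Take $T=d\tau_b$, and let $\psi$ in the $k$th bin be a half period of a sine with amplitude $\alpha_k\sqrt{2/\tau_b}$. For $\lambda\ge\gamma_2$, the function $\Lambda$ is nondecreasing, and integration by parts gives
\begin{equation}
J(t)\le\Lambda(t)|\psi(t)|^2/\kappa+\int_0^t\Lambda|\psi|^2\dd s .
\end{equation}
For a single normalized bin, the maximum of $|\psi|^2/\kappa+\int_0^t|\psi|^2\dd s$ is $1+(r-\arctan r)/\pi$, where $r=2\pi/(\kappa\tau_b)$. With $\Lambda_k=\Lambda(k\tau_b)$, we conclude that
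\begin{equation}
J\le\sum_k|\alpha_k|^2\Lambda_k+\frac{r-\arctan r}{\pi}\max_k|\alpha_k|^2\Lambda_k .\label{J}
\end{equation}
The dimension enters the guarantee only through the duration and the attainable $P$.

\begin{table}[t]
\caption{\textbf{Guaranteed qutrit infidelity.} The rates $\Gamma$ and $\Gamma_e$ are in $\mu\mathrm{s}^{-1}$. The last two columns give the first-order dephasing term of Eq.~\eqref{KL} for an unprotected source with the same waveform and a broad resonator. That source stores the excitation in $e$ or $f$ and ends in $g$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
Set&$\Gamma$&$\Gamma_e$&$P$&$1-F\le$&$e$&$f$\\\hline
A&50&0&0.49&$4.4\times10^{-2}$&0.056&0.22\\
B&0&0&0.90&$6.5\times10^{-4}$&0.0019&0.0077\\
B&50&0&0.90&$1.2\times10^{-4}$&0.0019&0.0077\\
B&50&50&0.90&$3.8\times10^{-5}$&0.0019&0.0077
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} evaluates Theorem~1 for the uniform qutrit with $\tau_b=200$~ns and $\xi=0$. We use $\kappa/2\pi=2.93$~MHz, the linewidth reported at the detuned operating point of Ref.~\cite{Li}.

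Set A takes $\gamma_1^{-1}=8.89~\mu$s and $\gamma_2^{-1}=6.99~\mu$s from that work. It treats as white all the pure dephasing implied by $T_2^{ge}=2.88~\mu$s, which gives $\gp=0.291~\mu\mathrm{s}^{-1}$. We assume $\gamma_3=3\gamma_1$. Then $\lambda=1.398~\mu\mathrm{s}^{-1}$, and Eq.~\eqref{J} gives $J<2.01$. The two terms in the bracket of Eq.~\eqref{drain} are $0.0154$ and $0.0058$. Set B has $\gamma_j=j/(100~\mu\mathrm{s})$ and $\gp=1/(100~\mu\mathrm{s})$, for which $J<1.11$. The unprotected entries use $\int p(1-p)\dd t=T[1/6-5/(8\pi^2d^2)]$.

With the coherence times of Ref.~\cite{Li}, the model guarantees $F>95\%$ at a yield of at least $0.49\eta$. The drain is essential at these short coherence times. This figure should not be read as a direct comparison with the measured 69.2\%, which was obtained with longer pulses and includes control errors. For set B, the guaranteed error lies below the unprotected dephasing term by a factor of about 3 without the drain and about 50 with drain and monitor. These factors grow as coherence improves.

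Several imperfections lie outside Theorem~1. A preparation error $q$ in the transmon state enters only as $O(q\gamma T)$. Indeed, no initial transmon state yields a wrong photon without noise, and the first-order error in Eq.~\eqref{first} is a positive functional of the initial state that vanishes on $\dyad{u}$. Likewise, a readout error $q$ enters as $O(q\gamma T)$, because a photon accompanies a level other than $f$ only after a decay. Frequency noise of the resonator, off-resonant drive terms and dephasing not proportional to $n$ are not protected against.

Thermal excitation $f\to h$ at a rate $\gamma_\uparrow$ can cause a second emission and adds at most $2\gamma_\uparrow T/P$ at first order. A fifth level removes this term too. With $u=(\ket{0}+\ket{4})/\sqrt2$ and $v=f$, every single upward, downward or dephasing jump leaves the transmon in a state that the drive cannot return to $f$. Equation~\eqref{first} then has no linear term. Five levels are also necessary for a deterministic source. With upward jumps included, the conditions from Eq.~\eqref{KL} forbid any neighbors among the three or more occupied levels.

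\section*{Conclusion}

We have shown that the protection which time-bin encoding gives against photon loss can be extended to relaxation and dephasing of the emitter. With four transmon levels, two sideband tones and a final readout, the heralded infidelity is quadratic in the decoherence rates for any programmed waveform and photon frequency. A drain and a monitor make it arbitrarily small at fixed coherence times. Deterministic three-level sources cannot remove the linear term with any control. The price is a reduction in yield of first order in $\gamma T$. An experimental test, and an extension to transmon--photon entanglement, remain open.

\end{document}
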